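\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\n}{\nabla}
\newcommand{\co}{\mathrm{c}}
\newcommand{\si}{\mathrm{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title[Heintze--Karcher with total mean curvature]{The Heintze--Karcher inequality with total mean curvature}
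\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 49Q22, 52A40.}

\begin{abstract}
The Heintze--Karcher theorem bounds the volume outside a hypersurface by the integral of a convex function of its mean curvature. We prove that, in closed manifolds with sectional curvature at least one, the mean curvature of a convex hypersurface can be replaced by its average. More generally, the estimate holds for every smooth domain, with the average of the largest of the numbers $|H|,|\ka_1|,\dots,|\ka_n|$. We deduce a sharp Minkowski inequality of L\'evy--Gromov type, with rigidity, and its counterpart in open manifolds of nonnegative curvature. No starshapedness, outward minimizing property or topological condition is assumed. The proof uses optimal transport from the hypersurface to the exterior volume.
\end{abstract}

\maketitle

\section{Introduction and statement of Main Results}

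Let $n\geq 2$, let $N^{n+1}$ be a complete connected Riemannian manifold, and let $\Om\subset N$ be a bounded open set with smooth, nonempty boundary $M$. Neither $\Om$ nor $M$ has to be connected. We write $\ka_1,\dots,\ka_n$ for the principal curvatures with respect to the outward normal $\nu$ and $H$ for their sum, and we set
\[
H_*=\max\{|H|,|\ka_1|,\dots,|\ka_n|\},\qquad \Lambda(M)=\frac{1}{n|M|}\int_M H_* .
\]
If $M$ is convex, then $H_*=H$. The same is true if $H\geq0$ and the second elementary symmetric function $\sigma_2(\ka)$ is nonnegative, since then $\sum\ka_i^2\leq H^2$. This class contains, for instance, the boundaries of thin tubes around arbitrary closed submanifolds of codimension at least three.

Suppose that $N$ is closed with $\Sec_N\geq1$, and consider the increasing convex function
\begin{equation}\label{Theta}
\Theta(\la)=\int_0^\pi(\cos s+\la\sin s)_+^n\,ds=(1+\la^2)^{\frac n2}\int_0^{\frac\pi2+\arctan\la}\sin^n s\,ds .
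\end{equation}
The theorem of Heintze and Karcher \cite{HK} gives
\begin{equation}\label{HK}
|N\setminus\Om|\leq\int_M\Theta(H/n).
\end{equation}
The right hand side grows like $\int H^n$, so \eqref{HK} says nothing about the total mean curvature unless $H$ is close to a constant. Our main result moves the integral inside $\Theta$.

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $N^{n+1}$ be closed with $\Sec_N\geq1$. Then every smooth domain $\Om\subset N$ with boundary $M$ satisfies
\begin{equation}\label{main}
|N\setminus\Om|\leq|M|\,\Theta\big(\Lambda(M)\big).
\end{equation}
In particular, if $M$ is convex, or if $H\geq0$ and $\sigma_2\geq 0$, then
\[
|N\setminus\Om|\leq|M|\;\Theta\Big(\frac1{n|M|}\int_MH\Big).
\]
\end{thm}

By Jensen's inequality the last estimate is stronger than \eqref{HK}. It is an equality for geodesic balls of radius at most $\pi/2$ in the unit sphere.

\subsection*{Minkowski inequalities under curvature bounds}
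The L\'evy--Gromov theorem carries the spherical isoperimetric inequality over to all positively curved manifolds. Theorem \ref{thm:main} allows us to do the same for the comparison between area and total mean curvature. Let $\omega_n=|\bbS^n|$.

\begin{thm}\label{thm:closed}
Let $n\geq 2$, let $N^{n+1}$ be closed with $\Sec_N\geq1$, and put $\theta=|N|/|\bbS^{n+1}|$. Then the boundary $M$ of every smooth domain satisfies
\begin{equation}\label{mink-closed}
\Big(\frac1n\int_MH_*\Big)^2+|M|^2\geq(\theta\omega_n)^{\frac2n}\,|M|^{2-\frac2n}.
\end{equation}
Equality holds if and only if $N$ is the unit sphere and $M$ is a geodesic sphere.
\end{thm}

\begin{thm}\label{thm:open}
Let $n\geq2$ and let $N^{n+1}$ be complete and noncompact with $\Sec_N\geq0$ and asymptotic volume ratio $\theta$. Then the boundary $M$ of every bounded smooth domain satisfies
\begin{equation}\label{mink-open}
\frac1n\int_MH_*\geq(\theta\omega_n)^{\frac1n}\,|M|^{1-\frac1n}.
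\end{equation}
\end{thm}

\begin{rem}
The constants are optimal for every $\theta\in(0,1]$. The slices $\{r=\mathrm{const}\}$ give equality in \eqref{mink-closed} for the metric $dr^2+\theta^{2/n}\sin^2r\,g_{\bbS^n}$, and in \eqref{mink-open} for $dr^2+\theta^{2/n}r^2g_{\bbS^n}$. The conical points can be smoothed at an arbitrarily small cost in the curvature bound. In general $H_*$ cannot be replaced by the signed mean curvature, even near a Euclidean sphere \cite{CEK,Glaudo}.
\end{rem}

\subsection*{Relation to earlier work}
In the round sphere, inequalities between curvature integrals have mostly been approached through flows. Makowski and Scheuer \cite{MS} proved \eqref{mink-closed} for convex hypersurfaces of $\bbS^{n+1}$. Cabezas-Rivas and Scheuer \cite{CS} constructed a convergent flow of convex hypersurfaces which fixes any chosen quermassintegral, and they observed that it need not decrease the area at fixed volume. Luo, Wei and Zhou \cite{LWZ} recently found a globally constrained flow with the required monotonicity and obtained all Alexandrov--Fenchel inequalities for convex domains in $\bbS^{n+1}$. In that setting their result is stronger than \eqref{main}. These arguments depend on convexity and on the constancy of the ambient curvature. We use neither.

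In Euclidean space, Minkowski's inequality is known for starshaped mean convex domains \cite{GL} and for outward minimizing ones, by work of Huisken (see \cite{GL,AFM}). Chang and Wang \cite{CW1} obtained it with a non-sharp constant for $2$-convex domains. Glaudo \cite{Glaudo} proved the sharp version with $\sum|\ka_i|\geq H_*$ for domains $C^1$-close to a ball. For surfaces in three-dimensional space forms, several recent preprints remove convexity altogether \cite{LL,R3,S3}.

In variable curvature, the closest result is that of Benatti, Fogagnolo and Mazzieri \cite{BFM}. They prove \eqref{mink-open} with $|H|$ in place of $H_*$, assuming only $\mathrm{Ric}\geq0$, but with the area of the outward minimizing hull in place of $|M|$. The hull can have smaller area even if $\Om$ is convex, as one sees for a convex set passing close to the tip of a two-dimensional cone. We are not aware of an earlier version of \eqref{main}, nor of \eqref{mink-closed} outside the round sphere.

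Three questions are not settled here: whether $\Lambda(M)$ can be replaced by the average of $H/n$ for merely mean convex $M$, whether there are analogues for the higher quermassintegrals, and what the full set of equality cases in \eqref{main} and \eqref{mink-open} is.

\subsection*{The method}
Heintze and Karcher fill the exterior with normal geodesics. We tilt these geodesics, by solving an $L^1$ transport problem, so that every point of $M$ is responsible for the same volume. Transport from submanifolds goes back to Castillon \cite{Castillon} and was used for curvature integrals by Chang and Wang \cite{CW1,CW2}, who also integrate by parts against functions of the gradient of the potential. Tilted geodesics in nonnegative curvature appear in the work of Brendle \cite{Brendle}; see also \cite{BE}. Transport rays were brought into comparison geometry by Klartag \cite{Klartag} and by Cavalletti and Mondino \cite{CM}.

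Two further points give the sharp constant. First, if the geodesic is tilted by the angle $\vt$ in the direction $e$, then a weighted mean curvature of the tilted wave front is at most $H_*+\operatorname{div}(\vt e)$. The divergence disappears upon integration. Second, a point of $M$ may send part of its mass through $\Om$, and then the desired pointwise estimate can fail. We show that the loss is recovered at the point where the geodesic returns to $M$.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the comparison results that we use and states the estimate behind all three theorems. Section \ref{sec:model} proves an elementary inequality for $\Theta$. The transport rays and their Jacobians are studied in Section \ref{sec:rays}, and the estimate is proved in Section \ref{sec:average}. The theorems are deduced in Section \ref{sec:proofs}.

\section{Notation, Conventions and Preliminary Results}\label{sec:prelim}

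The connections of $N$ and $M$ are $\bar\n$ and $\n$, the distance of $N$ is $d$, and $h(X,Y)=\ip{\bar\n_X\nu}{Y}$. We treat the bounds $\Sec_N\geq K$, $K\in\{0,1\}$, together:
\[
(\co(s),\si(s))=\begin{cases}(\cos s,\sin s),&K=1,\\(1,s),&K=0.\end{cases}
\]
For $K=1$ we put $R=\pi$, and for $K=0$ we fix an arbitrary $R>0$. Extending \eqref{Theta}, let
\begin{equation}\label{Theta-gen}
\Theta(\mu)=\int_0^R(\co+\mu\si)_+^n\,ds,\qquad\text{so that}\qquad
\Theta'(\mu)=n\int_0^R\si\,(\co+\mu\si)_+^{n-1}\,ds>0 .
\end{equation}
Sections \ref{sec:model} to \ref{sec:average} are devoted to the following statement.

\begin{prop}\label{prop:key}
Let $\Sec_N\geq K$ and let $Z\subset N\setminus\bar\Om$ be a compact set with $d(x,y)\leq R$ for all $x\in M$ and $y\in Z$. Then $|Z|\leq|M|\,\Theta(\Lambda(M))$.
\end{prop}

\subsection*{Comparison results}
The first is the Jacobian estimate of \cite[Section 3]{HK} for submanifolds of codimension one or two. We denote the index form by $I$ and identify the spaces $\ga'(s)^\perp$ by parallel transport.

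\begin{lemma}\label{lem:HK}
Let $\Sec_N\geq K$ and let $\ga\colon[0,\ell]\to N$ be a unit speed geodesic. Let $V\subset\ga'(0)^\perp$ be a subspace of dimension $j\in\{n-1,n\}$ and $B$ a symmetric endomorphism of $V$. Assume that
\[
\ip{BW(0)}{W(0)}+I(W,W)\geq0
\]
for all normal fields $W$ with $W(0)\in V$ and $W(\ell)=0$. Let $\cJ$ be the Jacobi tensor on $\ga'^\perp$ with $\cJ(0)=\id_V\oplus\,0$ and $\cJ'(0)=B\oplus\id_{V^\perp}$. Then, on $(0,\ell)$, the matrix $\co\id+\si B$ is positive definite and
\[
0<\det\cJ\leq\si^{\,n-j}\det(\co\id+\si B).
\]
\end{lemma}

The symmetric endomorphism $B(s)=\cJ'\cJ^{-1}$ solves the Riccati equation. Since $K\geq0$, it follows that
\begin{equation}\label{riccati}
B'(s)\leq0 .
\end{equation}

We also use the L\'evy--Gromov inequality \cite[Appendix C]{Gromov} with its equality case (see \cite{CM}). Let $N$ be closed with $\mathrm{Ric}\geq n$, and let $B_r\subset\bbS^{n+1}$ be a ball with $|\Om|=\theta|B_r|$, where $\theta=|N|/|\bbS^{n+1}|$. Then $|M|\geq\theta|\partial B_r|$, and equality holds only if $N$ is the unit sphere and $\Om$ is a ball.

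\subsection*{Semiconvex functions}
Let $v$ be a semiconvex function on $M$. By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, at almost every point $v$ has a second order Taylor expansion with Hessian $\n^2v$, and $\n v$ is differentiable relative to its domain, with derivative $\n^2v$. Mollification in charts and a partition of unity give smooth functions $v_i$ with
\begin{equation}\label{mollify}
\begin{gathered}
\n^2v_i\geq-C,\qquad\limsup_{i\to\infty}\|\n v_i\|_\infty\leq\|\n v\|_\infty,\\
\n v_i\to\n v\quad\text{and}\quad\n^2v_i\to\n^2v\quad\text{a.e.}
\end{gathered}
\end{equation}
A map which is differentiable relative to a measurable set agrees with $C^1$ maps on countably many pieces that cover almost all of this set, and it obeys the area formula \cite[3.1.8, 3.1.16, 3.2.5]{Federer}.

\section{An inequality for the model volume}\label{sec:model}

For $t=\cos\vt$ with $\vt\in[0,\pi/2]$, define
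\begin{equation}\label{wpq}
w=\frac{\vt}{\sin\vt},\qquad p=\frac{t+(n-1)w}{n},\qquad q=\frac{p^n}{w^{n-1}},
\end{equation}
where $w=1$ for $\vt=0$. Notice that $0\leq wt\leq1\leq w$.

\begin{lemma}\label{lem:model}
If $t\in[0,1]$, $\la\geq0$ and $p\mu\leq\la$, then
\begin{equation}\label{model}
q\,\Theta(\mu)+(\la-p\mu)\,\Theta'(\mu)\leq\Theta(\la).
\end{equation}
\end{lemma}

\begin{proof}
The formula $w=\int_0^{\pi/2}(1+t\cos\phi)^{-1}d\phi$ shows that $w$ is convex in $t$. We have $w(0)=\pi/2$, $w'(0)=-1$, $w(1)=1$ and $w'(1)=-1/3$, hence
\begin{equation}\label{w-bounds}
\max\Big\{\frac\pi2-t,\ 1+\frac{1-t}3\Big\}\leq w\leq1+\Big(\frac\pi2-1\Big)(1-t).
\end{equation}
Define $\rho$ by $q+(n-1)\rho=np$. We claim that $\rho>0$ and
\begin{equation}\label{rho}
\rho^{n-1}\geq\max\{1,p\}^n .
\end{equation}

Suppose first that $p\geq1$. Put $\zeta_1=1-t/w\in[1-t,1]$ and $\zeta=\frac{n-1}n\zeta_1$. Then $p=t+w\zeta$ and $(p/w)^{n-1}=(1-\zeta_1/n)^{n-1}\leq e^{-\zeta}$. The convex function $z\mapsto e^{-z}+t+wz$ is at most $2$ at $z=0$. By \eqref{w-bounds}, its value at $z=\zeta_1$ is
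\[
e^{-\zeta_1}+w\leq1-\Big(1-\frac1e\Big)\zeta_1+1+\Big(\frac\pi2-1\Big)\zeta_1\leq2 .
\]
Therefore $(p/w)^{n-1}\leq2-p$, that is, $q\leq p(2-p)$. This gives $\rho\geq p\big(1+\frac{p-1}{n-1}\big)$, and Bernoulli's inequality yields $\rho^{n-1}\geq p^n$.

Now suppose that $p<1$, and put $y=np-(n-1)=t+(n-1)(w-1)<1$. From \eqref{w-bounds} we get $y\geq\frac\pi2-1>\frac12$ and $3(y-t)\geq1-t$. The latter means $2(y-t)\geq1-y$, so that
\[
w^{n-1}\geq1+y-t\geq\frac{3-y}2 .
\]
On the other hand,
\[
p^n=\Big(1-\frac{1-y}n\Big)^n\leq e^{y-1}\leq\frac{y(3-y)}2 .
\]
The last inequality compares a convex with a concave function and holds at $y=\frac12$ and $y=1$. Thus $q\leq y$, which is $\rho\geq1$. This proves \eqref{rho}.

Let $f=\co+\mu\si$. Wherever $f>0$, we apply the inequality of arithmetic and geometric means to the number $qf+n(\la-p\mu)\si$ and $n-1$ copies of $\rho f$:
\[
\big(qf+n(\la-p\mu)\si\big)f^{n-1}\leq\rho^{1-n}(p\,\co+\la\si)_+^n .
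\]
By \eqref{Theta-gen}, the left hand side of \eqref{model} is therefore at most $\rho^{1-n}G(p)$, where $G(p)=\int_0^R(p\,\co+\la\si)_+^n$. If $p\geq1$, then $G(p)=p^n\Theta(\la/p)\leq p^n\Theta(\la)$. If $p<1$, then $G(p)\leq G(1)=\Theta(\la)$, because $G$ is nondecreasing on $[0,\infty)$. This is clear for $K=0$, while for $K=1$ the function $G$ is convex and even. Now \eqref{model} follows from \eqref{rho}.
\end{proof}

\section{Transport rays and their Jacobians}\label{sec:rays}

In this section and the next one we work under the assumptions of Proposition \ref{prop:key}. There is nothing to prove if $|Z|\leq|M|\Theta(0)$, so we may define $\la>0$ by
\[
|Z|=\Theta(\la)\,|M| .
\]
Our goal is the inequality $\la\leq\Lambda(M)$.

\subsection*{The rays}
By Kantorovich--Rubinstein duality \cite[Theorem 5.10 and Particular Case 5.16]{Villani}, there are a $1$-Lipschitz function $u\colon N\to\bbR$ and a measure $\Pi$ on $M\times Z$ with the following properties. The marginals of $\Pi$ are $\Theta(\la)$ times the area measure of $M$ and the volume measure of $Z$, and $u(y)-u(x)=d(x,y)$ on the support of $\Pi$.

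A \emph{ray} is a unit speed geodesic $\ga\colon[0,\ell]\to N$ with
\[
\ga(0)\in M,\qquad\ga(\ell)\in Z,\qquad u(\ga(\ell))-u(\ga(0))=\ell .
\]
Along a ray $u$ grows at unit rate. Hence rays are minimizing, and $0<d(M,Z)\leq\ell\leq R$. We record three properties.

\begin{enumerate}
\item[(a)] Every point of $M$ is the initial point of a ray, since the support of $\Pi$ is compact. Thus $v=u|_M$ is given by $v(x)=\max_{y\in Z}(u(y)-d(x,y))$, and it is semiconvex because $d(M,Z)>0$.
\item[(b)] If a ray $\ga$ meets $M$ at $\ga(s)$ with $s>0$, then every ray issuing from $\ga(s)$ has initial velocity $\ga'(s)$. Indeed, the concatenation is minimizing.
\item[(c)] For a Borel set $E\subset M$, let $Z(E)$ be the (measurable) set of end points of rays issuing from $E$. Then
\begin{equation}\label{mass}
\Theta(\la)|E|=\Pi(E\times Z)\leq|Z(E)| .
\end{equation}
\end{enumerate}

Let $M'\subset M$ be a Borel set of full measure on which the conclusion of Alexandrov's theorem holds for $v$. We have $|\n v|\leq1$. At $x\in M'$ we choose an orthonormal basis $e_1,\dots,e_n$ of $T_xM$ and write
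\[
\n v=\sin\vt\;e_1,\qquad\vt\in[0,\pi/2],\qquad t=\cos\vt .
\]
Then $w,p,q$ from \eqref{wpq} become functions on $M'$. If $\ga$ is a ray from $x$, then
\begin{equation}\label{touch}
v+d(\cdot,\ga(s))\ \text{ attains its minimum over $M$ at $x$, for every }s\in(0,\ell].
\end{equation}
Taking $s$ small, we see that the tangential part of $\ga'(0)$ is $\n v$. Hence $\ga'(0)$ is one of
\[
\xi_\pm=\n v\pm t\nu .
\]
Let $\ell_\pm(x)$ be the greatest length of a ray from $x$ with initial velocity $\xi_\pm$, and zero if there is none. Where $t=0$ the two directions coincide, and there we put $\ell_-=0$.

On each of the sets $\{t>0\}$ and $\{t=0\}$, the maps $\Phi_\pm(x,s)=\exp_x(s\,\xi_\pm(x))$ are differentiable relative to that set. On the second set we use $\xi_+=\n v$. Let $D_\pm(x,s)$ be the absolute values of their Jacobian determinants, and put
\[
\Psi_\pm(x)=\int_0^{\ell_\pm(x)}D_\pm(x,s)\,ds .
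\]
By the area formula, the rays from a Borel set $E\subset M'$ with initial velocity $\xi_\pm$ cover a set of volume at most $\int_E\Psi_\pm$.

\subsection*{The Jacobian estimate}
Where $t=0$, the function $|\n v|^2$ is maximal, so that $v_{1j}=0$ for all $j$. We define
\begin{equation}\label{def-E}
\cL v=\frac{v_{11}}t+w\sum_{j\geq2}v_{jj},\qquad\cE=\frac{\cL v+H_*}{n},
\end{equation}
with the convention that $v_{11}/t=0$ if $t=0$. Formally, $\cL v=\operatorname{div}(\vt e_1)$.

If $t>0$, the orthogonal projection $X\mapsto X^\perp$ is an isomorphism from $T_xM$ to $\xi_\pm^\perp$. It fixes $e_2,\dots,e_n$ and sends $e_1$ to $t\eta_\pm$, where $\eta_\pm=te_1\mp\sin\vt\,\nu$ is a unit vector. We define symmetric endomorphisms of $\xi_\pm^\perp$ by
\[
\ip{B_\pm X^\perp}{Y^\perp}=(\n^2v\pm th)(X,Y),\qquad Q_\pm=w\id-(w-t)\,\eta_\pm\otimes\eta_\pm .
\]
The eigenvalues of $Q_\pm$ are $t,w,\dots,w$. Thus $\tr Q_\pm=np$ and $\det Q_\pm=tw^{n-1}$. Moreover,
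\begin{equation}\label{trace}
\tr(Q_\pm B_\pm)=\cL v\pm\big(wt\,H+(1-wt)h_{11}\big)\leq n\cE ,
\end{equation}
because $0\leq wt\leq1$. This and the case $t=0$ of the next lemma are the only places where the definition of $H_*$ matters.

\begin{lemma}\label{lem:jac}
Let $x\in M'$ and $0<s<\ell_\pm(x)$.
\begin{enumerate}
\item[(i)] If $t>0$, then $\bar\n_X\xi_\pm=B_\pm X^\perp$ for $X\in T_xM$, the matrix $\co\id+\si B_\pm$ is positive definite, and
\[
0<D_\pm(x,s)\leq t\det(\co\id+\si B_\pm).
\]
\item[(ii)] For every $t\in[0,1]$ we have $D_\pm(x,s)\leq w^{1-n}(p\,\co+\cE\si)_+^n$. Consequently,
\begin{equation}\label{Psi}
\Psi_\pm\leq q\,\Theta(\cE/p).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ga$ be the ray of length $\ell=\ell_\pm(x)$ with initial velocity $\xi=\xi_\pm$. Vary $\ga$ with fixed end point, moving the initial point along the geodesic of $M$ with velocity $X$. The acceleration of this curve in $N$ is $-h(X,X)\nu$. Hence \eqref{touch} and the second variation formula give
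\begin{equation}\label{index}
(\n^2v\pm th)(X,X)+I(W,W)\geq0
\end{equation}
for all normal fields $W$ with $W(0)=X^\perp$ and $W(\ell)=0$. Let $J_X$ be the Jacobi field with $J_X(0)=X$ and $J_X'(0)=\bar\n_X\xi$. Then $D_\pm=|\det(J_{e_1}^\perp,\dots,J_{e_n}^\perp)|$.

Suppose that $t>0$. The vector $\bar\n_X\xi$ is orthogonal to $\xi$, and
\[
\ip{\bar\n_X\xi}{Y}=(\n^2v\pm th)(X,Y)\quad\text{for }Y\in T_xM .
\]
So $\bar\n_X\xi=B_\pm X^\perp$ and $D_\pm=t\,|\det\cJ|$, with $\cJ$ as in Lemma \ref{lem:HK} for $V=\xi^\perp$ and $B=B_\pm$. That lemma and \eqref{index} give (i). For every positive definite endomorphism $P$ of $\xi^\perp$, the inequality of arithmetic and geometric means states that
\begin{equation}\label{amgm}
t\det P\leq w^{1-n}\Big(\frac{\tr(Q_\pm P)}n\Big)^n .
\end{equation}
Taking $P=\co\id+\si B_\pm$ and using \eqref{trace}, we obtain (ii).

Suppose that $t=0$. Then $\xi=e_1$, and $\bar\n_X\xi=\n_X\n v-h(X,e_1)\nu$. Thus $J_{e_1}^\perp(0)=0$ and $(J_{e_1}^\perp)'(0)=-h_{11}\nu$. For $j\geq2$ we have $J_{e_j}(0)=e_j$ and $J_{e_j}'(0)=\sum_{k\geq2}v_{jk}e_k-h_{1j}\nu$. It follows that $D_+=|h_{11}|\,|\det\cJ|$, where now $V$ is spanned by $e_2,\dots,e_n$ and $B=(v_{jk})_{j,k\geq2}$. Lemma \ref{lem:HK} applies by \eqref{index}, and
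\[
D_+\leq|h_{11}|\,\si\det(\co\id+\si B)\leq w^{1-n}\Big(\frac{|h_{11}|\si+w\tr(\co\id+\si B)}{n}\Big)^n .
\]
Since $|h_{11}|\leq H_*$ and $np=(n-1)w$, this is (ii).
\end{proof}

\section{Averaging over the hypersurface}\label{sec:average}

We shall prove that
\begin{equation}\label{goal}
\la|M|\leq\int_M\cE\leq\Lambda(M)\,|M| ,
\end{equation}
which gives Proposition \ref{prop:key}.

\subsection*{The divergence term}
The second inequality in \eqref{goal} is the content of the following lemma.

\begin{lemma}\label{lem:div}
The function $\cL v$ is bounded below and $\int_M\cL v\leq0$.
\end{lemma}

\begin{proof}
Every point starts a ray of length at least $d(M,Z)$. If $t>0$, Lemma \ref{lem:jac}(i) therefore gives $B_\pm\geq-C$ for at least one sign, with $C$ independent of the point. As $v_{11}=t^2\ip{B_\pm\eta_\pm}{\eta_\pm}\mp th_{11}$, we obtain
\begin{equation}\label{lower}
v_{11}\geq-Ct,\qquad v_{jj}\geq-C\quad(j\geq2)
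\end{equation}
on all of $M'$. The second bound comes from semiconvexity. So $\cL v$ is bounded below.

For $0<a<1$, the map $F_a(X)=\arcsin(a|X|)\,X/|X|$ is smooth on $\{|X|<1/a\}$, and its derivative is symmetric and positive definite. With $v_i$ from \eqref{mollify} and $i$ large,
\[
0=\int_M\operatorname{div}F_a(\n v_i)=\int_M\tr\big(DF_a(\n v_i)\,\n^2v_i\big).
\]
The integrands are uniformly bounded below, so Fatou's lemma yields
\[
\int_M\bigg(\frac{a\,v_{11}}{\sqrt{1-a^2\sin^2\vt}}+\frac{\arcsin(a\sin\vt)}{\sin\vt}\sum_{j\geq2}v_{jj}\bigg)\leq0 .
\]
The coefficient of $v_{11}$ is at most $1/t$, and the other one is at most $\pi/2$. By \eqref{lower} this integrand is bounded below uniformly in $a$, and it converges to $\cL v$ as $a\nearrow1$. A second application of Fatou's lemma completes the proof.
\end{proof}

\subsection*{Rays which cross the domain}
At points with $\cE\leq\la$, Lemma \ref{lem:model} and \eqref{Psi} give
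\begin{equation}\label{deficit}
\Psi_\pm\leq\Theta(\la)-(\la-\cE)\,\Theta'(\cE/p).
\end{equation}
If $\ell_-=0$ on a Borel set $E\subset M'$, then \eqref{mass} shows that $\Theta(\la)|E|\leq\int_E\Psi_+$. Hence $\Psi_+\geq\Theta(\la)$ almost everywhere on $\{\ell_-=0\}$, and by \eqref{deficit}
\begin{equation}\label{good}
\cE\geq\la\quad\text{a.e. on }\{\ell_-=0\}.
\end{equation}
It remains to deal with the set
\[
S=\{x\in M'\colon\ell_-(x)>0,\ \cE(x)<\la\}.
\]
For $x\in S$ we have $t>0$, and the geodesic $\ga_x=\Phi_-(x,\cdot)$ enters $\Om$ transversally. As it reaches $Z$, it returns to $M$ at a first time $\tau(x)\in(0,\ell_-(x))$. Put $T(x)=\ga_x(\tau(x))$.

\begin{lemma}\label{lem:return}
The map $T$ is injective and $T(S)\cap S=\emptyset$. After removing a null set from $S$, the following holds.
\begin{enumerate}
\item[(i)] $S$ is a countable union of Borel sets, on each of which $T$ agrees with a $C^1$ diffeomorphism. We denote the absolute value of its Jacobian by $m>0$.
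\item[(ii)] The point $x'=T(x)$ lies in $M'$ and satisfies $t(x')>0$, $\ell_-(x')=0$ and $\cE(x')\geq\la$. Moreover, $B_+(x')\leq B_-(x)$ after parallel transport along $\ga_x$.
\item[(iii)] $\Theta(\la)-\Psi_+(x)\leq m(x)\big(\Psi_+(x')-\Theta(\la)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of the ray $\ga_x$ beyond $T(x)$ is again a ray, and by (b) all rays from $T(x)$ have the initial velocity $\ga_x'(\tau(x))$. Hence $T(x)$ determines this vector, and $x$ is the first point of $M$ on the reversed geodesic. So $T$ is injective. Since $\ga_x$ arrives from inside $\Om$, we have $\ip{\ga_x'(\tau(x))}{\nu}\geq0$. Thus no ray from $T(x)$ enters $\Om$ transversally, and $T(x)\notin S$.

(i) Up to a null set, we split $S$ into countably many pieces on which $\xi_-$ and its derivative agree with those of a $C^1$ unit vector field along $M$. On such a piece $\Phi_-$ is the restriction of a $C^1$ map $\Phi$, which by Lemma \ref{lem:jac}(i) is a local diffeomorphism near each point $(x,\tau(x))$. Near these points, $\Phi^{-1}(M)$ is a $C^1$ hypersurface of $M\times\bbR$. Its projection to $M$ is critical at $(x,\tau(x))$ exactly when $\ga_x$ is tangent to $M$ at $T(x)$. By Sard's theorem such $x$ form a null set. Near the remaining points, $\Phi^{-1}(M)$ is the graph of a $C^1$ function, and $\Phi$ maps this graph diffeomorphically to an open subset of $M$. Countably many such graphs suffice, which proves (i).

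(ii) By (i), preimages of null sets under $T$ are null. So for almost every $x$ we have $x'\in M'$. We have just seen that $t(x')>0$ and $\ell_-(x')=0$, and then \eqref{good} gives $\cE(x')\geq\la$ almost everywhere. Next we differentiate the identities
\[
T(x)=\Phi_-(x,\tau(x)),\qquad\xi_+(T(x))=\partial_s\Phi_-(x,\tau(x))
\]
at a density point of one of the pieces. With the Jacobi fields $J_X$ from the proof of Lemma \ref{lem:jac}, we get
\[
(dT(X))^\perp=J_X^\perp(\tau),\qquad\bar\n_{dT(X)}\xi_+=J_X'(\tau).
\]
By Lemma \ref{lem:jac}(i) at $x'$, this means $B_+(x')=\cJ'(\tau)\cJ(\tau)^{-1}$, where $\cJ$ is the Jacobi tensor along $\ga_x$ belonging to $B_-(x)$. Now \eqref{riccati} gives $B_+(x')\leq B_-(x)$.

(iii) Let $E\subset S$ be a Borel set. Before the time $\tau(x)$, the geodesic $\ga_x$ stays in $\bar\Om$, which is disjoint from $Z$. So the end point of any ray from $x$ with velocity $\xi_-$ is also the end point of a ray from $T(x)$. Therefore $Z(E\cup T(E))$ is covered by the rays from $E\cup T(E)$ with velocity $\xi_+$. As $E$ and $T(E)$ are disjoint, \eqref{mass} and a change of variables give
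\[
\Theta(\la)\int_E(1+m)\leq\int_E\big(\Psi_++m\,\Psi_+\circ T\big).
\]
Since $E$ is arbitrary, (iii) follows.
\end{proof}

By (iii), the volume that is missing at $x$ appears as a surplus at $x'$. In general, a large volume costs comparatively little mean curvature, because $\Theta$ is convex. Here, however, $n-1$ principal curvatures of the wave front at $x'$ are controlled by those at $x$. The surplus therefore has a linear cost, with exactly the slope that occurs in \eqref{deficit}.

\begin{lemma}\label{lem:pair}
For almost every $x\in S$,
\[
\la-\cE(x)\leq m(x)\big(\cE(T(x))-\la\big).
\]
\end{lemma}

\begin{proof}
Put $\mu=\cE(x)/p(x)$, and let $b_1\leq\dots\leq b_n$ be the eigenvalues of $B_-(x)$. At the point $x$, \eqref{trace} gives
\[
np\mu\geq\tr(Q_-B_-)\geq w\sum_{i<n}b_i+tb_n\geq\frac{np}{n-1}\sum_{i<n}b_i .
\]
Let $\beta_1\leq\dots\leq\beta_n$ be the eigenvalues of $B=B_+(x')$, where $x'=T(x)$. From Lemma \ref{lem:return}(ii) we conclude that
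\begin{equation}\label{minor}
\sum_{i<n}\beta_i\leq(n-1)\mu .
\end{equation}

From now on $t,w,p,q$ and $Q=Q_+$ are evaluated at $x'$. Let $\zeta$ be a unit eigenvector of $B$ for $\beta_n$, and let $\epsilon\geq0$ be the smallest number such that $\tilde B=B-\epsilon\,\zeta\otimes\zeta$ satisfies $\tr(Q\tilde B)\leq n\la$. Since $Q\geq t\id$ and $\cE(x')\geq\la$, it follows from \eqref{trace} that
\begin{equation}\label{eps}
t\epsilon\leq n\big(\cE(x')-\la\big).
\end{equation}
For $0<s<\ell_+(x')$, all numbers $\co+\beta_i\si$ are positive, and
\[
t\det(\co\id+\si B)=t\det(\co\id+\si\tilde B)+t\epsilon\,\si\prod_{i<n}(\co+\beta_i\si).
\]
By \eqref{minor}, the product is at most $(\co+\mu\si)_+^{n-1}$. The matrix $\co\id+\si\tilde B$ has at least $n-1$ positive eigenvalues. So either its determinant is nonpositive, or it is positive definite and \eqref{amgm} applies. In both cases,
\[
t\det(\co\id+\si\tilde B)\leq w^{1-n}(p\,\co+\la\si)_+^n .
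\]
We integrate in $s$ and use Lemma \ref{lem:jac}(i), \eqref{Theta-gen} and \eqref{eps}:
\[
\Psi_+(x')\leq q\,\Theta(\la/p)+\big(\cE(x')-\la\big)\Theta'(\mu)\leq\Theta(\la)+\big(\cE(x')-\la\big)\Theta'(\mu).
\]
The last step is Lemma \ref{lem:model}, applied with $\la/p$ in place of $\mu$. Together with \eqref{deficit} at $x$ and Lemma \ref{lem:return}(iii), this gives
\[
\big(\la-\cE(x)\big)\Theta'(\mu)\leq\Theta(\la)-\Psi_+(x)\leq m(x)\big(\cE(x')-\la\big)\Theta'(\mu).
\]
It remains to divide by $\Theta'(\mu)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:div}, the function $\cE$ is integrable and $\int_M\cE\leq\Lambda(M)|M|$. By \eqref{good} and the definition of $S$, we have $\cE\geq\la$ almost everywhere outside $S$. Since $T$ is injective and $T(S)$ is disjoint from $S$, Lemma \ref{lem:pair} yields
\[
\int_M(\cE-\la)\geq\int_S(\cE-\la)+\int_{T(S)}(\cE-\la)=\int_S\big(\cE-\la+m\,(\cE\circ T-\la)\big)\geq0 .
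\]
This proves \eqref{goal}. Hence $\la\leq\Lambda(M)$, and $|Z|=\Theta(\la)|M|\leq\Theta(\Lambda(M))|M|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=1$. By Myers' theorem, the diameter of $N$ is at most $R=\pi$. So Proposition \ref{prop:key} applies to every compact subset of $N\setminus\bar\Om$, and \eqref{main} follows by exhaustion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Inequality \eqref{mink-closed} can be written as
\begin{equation}\label{mink-2}
1+\Lambda(M)^2\geq\Big(\frac{\theta\omega_n}{|M|}\Big)^{\frac2n}.
\end{equation}
It holds strictly if $|M|>\theta\omega_n$. Otherwise $|M|=\theta\omega_n\sin^nr=\theta|\partial B_r|$ for some $r\in(0,\pi/2]$. The function $H_*$ does not depend on the orientation of $M$. After replacing $\Om$ by $N\setminus\bar\Om$ if necessary, we may therefore assume that $|\Om|\leq|N|/2$. The L\'evy--Gromov inequality then gives $|\Om|\leq\theta|B_r|$. By \eqref{Theta},
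\[
|N|-\theta|B_r|=\theta\omega_n\int_0^{\pi-r}\sin^ns\,ds=|M|\,\Theta(\cot r).
\]
Subtracting this identity from \eqref{main}, we arrive at
\begin{equation}\label{remainder}
|M|\Big(\Theta\big(\Lambda(M)\big)-\Theta(\cot r)\Big)\geq\theta|B_r|-|\Om|\geq0 .
\end{equation}
Hence $\Lambda(M)\geq\cot r$, which is \eqref{mink-2}.

If equality holds, then \eqref{remainder} forces $|\Om|=\theta|B_r|$. This is the equality case of the L\'evy--Gromov inequality, so $N$ is the unit sphere and $\Om$ is a ball. Conversely, geodesic spheres in $\bbS^{n+1}$ give equality.
\end{proof}

\begin{rem}
Estimate \eqref{remainder} is stronger than \eqref{mink-closed}. It shows that the deficit in the Minkowski inequality controls the deficit in the L\'evy--Gromov inequality.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Take $K=0$, and choose $o\in N$ and $r_0>0$ with $\bar\Om\subset B_{r_0}(o)$. For large $R$, we apply Proposition \ref{prop:key} to $Z=\bar B_{R-r_0}(o)\setminus B_{r_0}(o)$ and obtain
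\[
|B_{R-r_0}(o)|-|B_{r_0}(o)|\leq|M|\int_0^R\big(1+\Lambda(M)s\big)^n\,ds .
\]
We divide by $R^{n+1}/(n+1)$ and let $R\to\infty$. The result is $\theta\omega_n\leq|M|\,\Lambda(M)^n$, which is \eqref{mink-open}.
\end{proof}

\end{document}
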